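\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\def\eps{\varepsilon}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Theo]{Remark}

\begin{document}
\title{Dynamics of the most recent common ancestor\\ in evolving $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow the time back to the most recent common ancestor of a population of size $n$ whose genealogy is a $\Lambda$-coalescent. For the Bolthausen-Sznitman coalescent, Schweinsberg proved that this process converges in the Skorohod topology after centering. We determine all finite measures $\Lambda$ on $[0,1)$ for which such convergence holds. Under a second moment assumption the criterion reads $\sum n^2/\gamma_n^3<\infty$, where $\gamma_n$ is the rate at which lineages are lost when there are $n$ of them, and the fluctuations are Gaussian when this series diverges. We also characterize the measures for which the variance of the tree height stays bounded, which answers a question of H\'enard.
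\end{abstract}

\section{Introduction}

In a population of $n$ haploid individuals, let $A_n(t)$ be the time that separates the individuals alive at time $t$ from their most recent common ancestor (MRCA). This is the height of their genealogical tree. It grows at unit speed until all but one of the oldest families have disappeared, and then it drops. We study the process $A_n$ for large $n$ when the genealogy is one of the $\Lambda$-coalescents of Pitman \cite{pit} and Sagitov \cite{sag}.

Two cases have been worked out in detail. Pfaffelhuber and Wakolbinger \cite{pw} described the MRCA process of an infinite population for Kingman's coalescent. Schweinsberg \cite{sch12} treated the Bolthausen-Sznitman coalescent, whose height is unbounded in $n$, and proved that $A_n-\log\log n$ converges in the Skorohod topology. His proof rests on the random recursive tree representation of Goldschmidt and Martin \cite{gm}, which is particular to that coalescent. Other functionals of evolving beta coalescents were studied in \cite{ksw14}.

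More is known at a fixed time. If the coalescent comes down from infinity, then $A_n(0)$ converges without centering. For coalescents with dust, Gnedin, Iksanov, and Marynych \cite{gim} and Kersting and Wakolbinger \cite{kw} proved limit theorems in which $A_n(0)$ must also be rescaled. Between these classes lie the dust-free coalescents that stay infinite. For these, the general law of large numbers in \cite{kw} gives only $A_n(0)=o(\log n)$ in probability. M\"ohle and Vetter \cite{mv} obtained scaling limits on bounded time intervals for the number of blocks when $\Lambda$ is a perturbation of a multiple of Lebesgue measure. H\'enard \cite[Section 2.1]{hen} asked for a criterion that decides whether the variance of $A_n(0)$ stays bounded.

Our aim is to find the exact range of validity of Schweinsberg's theorem. Subsection 1.1 specifies the model, and subsection 1.2 gives a necessary and sufficient condition for convergence of the centered process. Subsection 1.3 describes the fluctuations when the condition fails, and subsection 1.4 answers H\'enard's question. The proofs occupy Sections 2 to 4.

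\subsection{A population model}

Let $\Lambda$ be a finite nonzero measure on $[0,1)$ with total mass $|\Lambda|$. We exclude an atom at $1$, which would bound $A_n(0)$ by an exponential random variable for trivial reasons. Write
$$\nu(dp)=p^{-2}\Lambda(dp),\qquad \ell=\ell(p)=-\log(1-p).$$
An integral $\int u(p)\,\nu(dp)$ is understood to include the term $\Lambda(\{0\})\lim_{p\to0}u(p)/p^2$.

The individuals are labeled by $[n]=\{1,\dots,n\}$, and time runs through $\R$. Each set $J\subset[n]$ of size $k\ge2$ is selected at rate $\lambda_{n,k}=\int p^k(1-p)^{n-k}\,\nu(dp)$. A uniformly chosen member of $J$ then reproduces, and its offspring replace the other members of $J$. The genealogy at a fixed time is the $\Lambda$-coalescent, and Lebesgue measure gives the model of \cite{sch12}. Let $A_n(t)$ be the smallest $u\ge0$ such that all individuals at time $t$ have the same ancestor immediately before time $t-u$. The process $A_n$ is stationary and right continuous.

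For real $q\ge1$, let
$$\gamma(q)=\int\big(qp-1+(1-p)^q\big)\,\nu(dp).$$
Then $\gamma_n=\gamma(n)=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}$ is the rate at which the number of lineages decreases from $n$. The coalescent comes down from infinity if and only if $\sum_{n\ge2}1/\gamma_n<\infty$ \cite{sch00}.

\subsection{Time back to the MRCA}

Define the centering constants
$$a_n=\sum_{k=2}^n\frac1{\beta_k},\qquad \beta_k=\gamma_k+k\int\big(\min\{\ell,\,1+\gamma_k/k\}-p\big)\,\nu(dp).$$

\begin{Theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{crit}
\sum_{n=2}^\infty\frac1{\gamma_n}\int\min\bigg\{1,\Big(\frac{n\log(1-p)}{\gamma_n}\Big)^2\bigg\}\,\nu(dp)<\infty.
\end{equation}
\item[(ii)] For some constants $d_n$, the processes $(A_n(t)-d_n,\,t\ge0)$ converge in distribution in the Skorohod $J_1$ topology.
\item[(iii)] For some constants $d_n$, the sequence $A_n(0)-d_n$ has a tight subsequence.
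\end{enumerate}
When they hold, one can take $d_n=a_n$. The limit is then the stationary process
\begin{equation}\label{limit}
A(t)=t-\max\{s_k:h_k\le t\},
\end{equation}
where $(s_k)$ is a Poisson process of rate $|\Lambda|$, and $(h_k)$ is a strictly increasing stationary point process of intensity $|\Lambda|$, constructed in subsection \ref{skor}.
\end{Theo}

\begin{Rmk}
If $\sigma^2:=\int\ell^2\,\nu(dp)$ is finite, then (\ref{crit}) is equivalent to
$$\sum_{n=2}^\infty\frac{n^2}{\gamma_n^3}<\infty.$$
If $\gamma_n$ is of order $n\log n$, then (\ref{crit}) is equivalent to $\int\log(1+\ell)\,\Lambda(dp)<\infty$. The same logarithmic moment governs the existence of a stationary law for the limit process in \cite{mv}. Thus Theorem \ref{main} covers every Beta$(1,b)$ coalescent. For the Bolthausen-Sznitman coalescent, $a_n-\log\log n$ converges, so up to an additive constant (\ref{limit}) is the Markov process found in \cite{sch12}.
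\end{Rmk}

\begin{Rmk}\label{labbe}
To obtain the $J_1$ topology, we must show that distinct jumps of $A_n$ do not merge in the limit. For coalescents that come down from infinity, the argument shows that two initial types of the $\Lambda$-Fleming-Viot process never die out simultaneously (Proposition \ref{sep}). Labb\'e \cite[Section 1.2]{lab} proved this under a regular variation assumption and conjectured it in general.
\end{Rmk}

\subsection{Gaussian fluctuations}

When $\sigma^2<\infty$, put
$$\bar\beta_k=\gamma_k+k\int(\ell-p)\,\nu(dp),\qquad \bar a_n=\sum_{k=2}^n\frac1{\bar\beta_k},\qquad \sigma_n^2=\sigma^2\sum_{k=2}^n\frac{k^2}{\bar\beta_k^3}.$$

\begin{Theo}\label{gauss}
Suppose $\sigma^2<\infty$ and $\sum n^2/\gamma_n^3=\infty$. Then $(A_n(0)-\bar a_n)/\sigma_n$ converges in distribution to a standard normal variable. Suppose in addition that $x\mapsto e^{-x}\gamma(e^x)$ is regularly varying at infinity with index $\rho\in[0,1/3)$, and let $\theta=\rho/(1-\rho)$. Then the finite-dimensional distributions of $((A_n(\bar a_nt)-\bar a_n)/\sigma_n,\,t\in\R)$ converge to those of
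$$\bigg(\sqrt{1-2\theta}\int_{t-1}^t(y-t+1)^{-\theta}\,dB(y),\ t\in\R\bigg),$$
where $B$ is a two-sided Brownian motion.
\end{Theo}

For coalescents with dust, the first assertion is Theorem 2 of \cite{kw}. We do not identify the limit laws that can arise when (\ref{crit}) fails and $\sigma^2=\infty$.

\begin{Rmk}
Let $\Lambda(dp)=(1+\log(1/p))^{-\alpha}\,dp$ with $0<\alpha<1$. Then $\sigma^2<\infty$ and $\gamma_n\sim n(\log n)^{1-\alpha}/(1-\alpha)$. The centered MRCA process converges if $\alpha<2/3$, while for $\alpha\ge2/3$ it has Gaussian fluctuations of diverging size. In both cases $A_n(0)/(\log n)^\alpha\to(1-\alpha)/\alpha$ in probability. This confirms the order of magnitude conjectured in \cite[Section 1]{kw}.
\end{Rmk}

\subsection{Variance of the tree height}

\begin{Theo}\label{var}
The sequence $\mathrm{Var}(A_n(0))$ converges to a finite limit if
\begin{equation}\label{vcrit}
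\sum_{n=2}^\infty\frac1{\gamma_n}\int\bigg(\int_n^{n/(1-p)}\frac{dq}{\gamma(q)}\bigg)^2\nu(dp)<\infty,
\end{equation}
and tends to infinity otherwise.
\end{Theo}

\section{Proof of Theorem \ref{main}}

The letter $C$ stands for a finite constant whose value may change from line to line. It never depends on $n$ or on the initial state of a process.

\subsection{Construction from fixation lines}

We use the lookdown construction of Donnelly and Kurtz \cite{dk}, in which one particle sits at each level in $\N$. Let $N$ be a Poisson random measure on $\R\times(0,1)$ with intensity $dt\,\nu(dp)$, and let $\tilde N$ be its compensated version. At a point $(t,p)$ of $N$, each level is marked independently with probability $p$. In addition, each pair of levels is marked at rate $\Lambda(\{0\})$; we call these \emph{pair events}. If $J$ is the marked set, the particle at level $i$ moves to the $i$th smallest element of $(\N\setminus J)\cup\{\min J\}$. The other levels of $J$ receive offspring of the particle at $\min J$. The following fact is standard, and we include a short proof.

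\begin{Lemma}
The MRCA process of the first $n$ levels has the same law as $A_n$.
\end{Lemma}

\begin{proof}
In both models, an event defines a map $[n]\to[n]$ that sends each individual to its parent. One fibre $J$ of this map has at least two elements, the other nonempty fibres are singletons, and a given $J$ occurs at rate $\lambda_{n,|J|}$. Write $\psi_J$ for the lookdown map. Fix $T$, and let $\dots,\phi_{-1},\phi_0$ be the maps of the model of subsection 1.1 up to time $T$, in chronological order.

Let $\pi_1$ be the identity. For $i=0,-1,\dots$, let $J_i$ be the large fibre of $\phi_i\pi_{i+1}$, and choose a permutation $\pi_i$ with $\phi_i\pi_{i+1}=\pi_i\psi_{J_i}$. Since $\pi_{i+1}$ depends only on later events, the sets $J_i$ are independent and uniform given their sizes and the event times. Also $\phi_i\cdots\phi_j\pi_{j+1}=\pi_i\psi_{J_i}\cdots\psi_{J_j}$. So the ranges of all these compositions have the same sizes in the two models, and these sizes determine the MRCA process up to time $T$.
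\end{proof}

From now on we work in the lookdown model. Following \cite{pw,hen}, if $F_t+1\ge2$ is the level at time $t$ of a given particle, we call $F$ a \emph{fixation line}. Let $T_k$ be the $k$th unmarked level in an event. The event moves a line from $k$ to
\begin{equation}\label{jump}
k'=\max\{T_k-1,k\}.
\end{equation}
Thus $F$ is a nondecreasing Markov chain. We write $P_i$ for its law when $F_0=i$, and set
$$X_t=\log F_t,\qquad H_n=\inf\{t:F_t\ge n\},\qquad \zeta=\lim_{n\to\infty}H_n.$$
The map $k\mapsto k'$ is strictly increasing, so distinct lines keep their strict order while they are finite.

Let $\dots<s_0\le0<s_1<\dots$ be the times at which levels $1$ and $2$ are both marked. They form a Poisson process of rate $|\Lambda|$. Let $h_{k,n}$ be the time at which the line that equals $1$ just before $s_k$ reaches $[n,\infty)$. It is nondecreasing in $k$. The first $n$ particles at time $t$ have a single ancestor at an earlier time exactly when the particle that was then at level $2$ has passed level $n$ by time $t$. Therefore
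\begin{equation}\label{Anrep}
A_n(t)=t-\max\{s_k:h_{k,n}\le t\}.
\end{equation}
In particular, $A_n(0)$ has the law of $H_n$ under $P_1$, which is Lemma 2.1 of \cite{hen}.

\subsection{A heuristic argument}

The following picture explains (\ref{crit}); it is not used in the proofs. When a line is near $n$, its logarithm grows at speed about $\gamma_n/n$. An event with parameter $p$ adds about $\ell(p)$ to the logarithm, and so it brings all later passage times forward by about $n\ell(p)/\gamma_n$. On average, the line spends time $1/\gamma_n$ at $n$. If these contributions were independent, Kolmogorov's three series theorem would say that their centered sum converges exactly under (\ref{crit}).

\subsection{Lemmas pertaining to a single line}

Let $f(x)=e^{-x}\gamma(e^x)$ for $x\ge0$, and $f(x)=0$ for $x<0$. With $\omega(y)=y^{-1}\int_0^yse^{-s}\,ds$, differentiation gives $f'(x)=\int\ell\,\omega(e^x\ell)\,\nu(dp)>0$ for $x>0$. We have $y\omega'(y)=ye^{-y}-\omega(y)$ and $0\le ye^{-y}\le2\omega(y)$, so $|f''|\le f'$. Since $f(0)=0$, it follows that $f(x)\ge(1-e^{-x})f'(x)$. Hence
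\begin{equation}\label{freg}
|f''|\le f'\le2f\quad\mbox{on }[1,\infty).
\end{equation}
Define
$$\varphi(x)=\int_1^x\frac{dy}{f(y)},\qquad K(y)=\int\min\{1,\ell^2/y^2\}\,\nu(dp).$$
By the integral test, the coalescent comes down from infinity if and only if $\varphi(\infty)<\infty$, and (\ref{crit}) is equivalent to
\begin{equation}\label{C}
\sum_{m\ge1}\frac{K(f(m))}{f(m)}<\infty.
\end{equation}
We will also use the weaker condition that, for some $\kappa\ge1$,
\begin{equation}\label{T}
\sum_{m\ge1}\frac{\nu(\ell>\kappa f(m))}{f(m)}<\infty.
\end{equation}
Condition (\ref{C}) implies (\ref{T}) with $\kappa=1$, and both hold if $\varphi(\infty)<\infty$.

Suppose an event marks $S$ of the first $k+1$ levels. Then $k'-k\ge(S-1)^+$ and $(S-1)^+\le k$, so $1-k/k'\ge(S-1)^+/2k$. If $q(k,j)$ are the jump rates of $F$, we obtain
\begin{equation}\label{speed}
\sum_jq(k,j)\Big(1-\frac kj\Big)\ge\frac{\gamma_{k+1}}{2k}\ge\frac{f(\log k)}2.
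\end{equation}

The next lemma shows that all lines are driven, up to a small error, by the L\'evy process
$$Z_t=\int_0^t\!\!\int p\,\tilde N(ds,dp)+\int_0^t\!\!\int(\ell-p)\,N(ds,dp)+\frac{\Lambda(\{0\})\,t}2,$$
which jumps by $\ell(p)$ at a point $(t,p)$ of $N$. It is a counterpart, without any dust assumption, of the approximation of the block counting process by a drifted subordinator in \cite{ksw18}.

\begin{Lemma}\label{approx}
Under $P_i$ with $i\ge3$, we have for $t<\zeta$
\begin{equation}\label{sde}
X_t=X_0+\int_0^tf(X_s)\,ds+Z_t+e_t.
\end{equation}
Here $e$ is the sum of a martingale with second moments at most $C/i$ and a monotone process with values in $[0,1/i]$. In particular, $E_i[\sup_te_t^2]\le C/i$. At a point $(t,p)$ of $N$, given $p$ and $F_{t-}=k$, the jump $\Delta e_t=\Delta X_t-\ell$ has second moment at most $C/k$.
\end{Lemma}

\begin{proof}
Let $\psi(k)=1+1/2+\dots+1/k$, and consider an event with parameter $p$ that finds the line at $k\ge3$. The variable $T_k$ is a sum of $k$ independent geometric variables, so it is distributed as the value at time $\ell$ of a rate one Yule process started from $k$. The first birth in that process occurs at time $\mathbf e/k$, where $\mathbf e$ is standard exponential. By (\ref{jump}), $k'+1$ is therefore the value at time $(\ell-\mathbf e/k)^+$ of an independent Yule process $Y$ started from $k+1$.

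The process $\psi(Y_u-1)-\psi(k)-u$ is a martingale with predictable variation $\int_0^uY_v^{-1}\,dv$, and $E[1/(Y_v-1)]=e^{-v}/k$. Hence $\delta=\psi(k')-\psi(k)-\ell$ satisfies
\begin{align*}
E[\delta]&=-E[\min\{\ell,\mathbf e/k\}]=-\frac{1-(1-p)^k}k,\\
E[\delta^2]&\le\frac pk\,P(\mathbf e<k\ell)+\min\{\ell^2,2/k^2\}\le C\min\{p^2,p/k\}.
\end{align*}
Note that $p+E[\delta]$ is the integrand that defines $f(\log k)$. Also
$$kp-1+(1-p)^k=k\int_0^p(1-(1-s)^{k-1})\,ds\ge C^{-1}\min\{k^2p^2,kp\},$$
so $\int E[\delta^2]\,\nu(dp)\le C\gamma_k/k^2$. Pair events increase $\psi(F)$ by $1/(k+1)$ at rate $\Lambda(\{0\})k(k+1)/2$. Their drift $\Lambda(\{0\})k/2$ equals their contribution to $f(\log k)$ plus $\Lambda(\{0\})/2$, and their variance rate is at most $C\gamma_k/k^2$.

Now sum the increments $\ell+\delta$ over the points of $N$ with $p>\eps$, compensate, add the pair events, and let $\eps\to0$. This gives
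$$\psi(F_t)=\psi(i)+\int_0^tf(X_s)\,ds+Z_t+\tilde e_t,$$
where $\tilde e$ is a local martingale with $\langle\tilde e\rangle_\zeta\le C\int_0^\zeta\gamma(F_s)F_s^{-2}\,ds$. By (\ref{speed}), the drift of $-1/F$ is at least $\gamma(F)/2F^2$, so the last integral has mean at most $2/i$. Finally, $\log k-\psi(k)$ increases in $k$, by a total of at most $1/i$ on $[i,\infty)$.
\end{proof}

If $|Z_s+e_s|\le r$ for $s\le t$, then $y_s=X_0+r+\int_0^sf(X_u)\,du$ satisfies $X_s\le y_s$ and $y_s'\le f(y_s)$. Consequently
\begin{equation}\label{growth}
\varphi(X_t)\le\varphi(X_0)+t+\frac1{f(1)}\sup_{s\le t}|Z_s+e_s|.
\end{equation}
In particular, $\zeta=\infty$ almost surely if $\varphi(\infty)=\infty$.

We also need the equation without the error term. For $a>1$, let $z^a$ be the pathwise solution, up to its explosion time, of
$$z_t^a=a+\int_0^tf(z_s^a)\,ds+Z_t.$$

\begin{Lemma}\label{occ}
Let $Y$ be either $z^a$, or $X$ under $P_i$ with $i\ge3$. For every measurable $w\ge0$,
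$$E\bigg[\int w(Y_t)\ind_{\{Y_t\ge1\}}\,dt\bigg]\le C\sum_{m\ge1}\frac1{f(m)}\sup_{[m,m+1]}w,$$
where the integral is over the lifetime of $Y$.
\end{Lemma}

\begin{proof}
Fix $m\ge1$, and let $\Theta'(x)=1/\cosh(x-m)$. The total increase of $\Theta$ is $\pi$. Since $\Theta'(x+u)\ge e^{-u}\Theta'(x)$, we have $\Theta(x+u)-\Theta(x)\ge(1-e^{-u})\Theta'(x)$ for $u\ge0$. By (\ref{speed}), the generator of $X$ applied to $\Theta$ is at least $f\Theta'/2$. The generator of $z^a$ applied to $\Theta$ equals
$$\Big(f(x)+\frac{\Lambda(\{0\})}2\Big)\Theta'(x)+\int_{(0,1)}\big(\Theta(x+\ell)-\Theta(x)-p\,\Theta'(x)\big)\,\nu(dp)\ge f(x)\Theta'(x).$$
Dynkin's formula and localization give $E[\int f(Y_t)\Theta'(Y_t)\,dt]\le2\pi$. So the expected time spent in $[m,m+1]$ is at most $C/f(m)$.
\end{proof}

If $\varphi(\infty)<\infty$, the lemma gives $\sup_iE_i[\zeta]<\infty$. By the Markov property, $\zeta$ then has moments of all orders.

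\subsection{Passage times}\label{pass}

In this subsection we assume $\varphi(\infty)=\infty$, so that $\Lambda(\{0\})=0$ and $\zeta=\infty$. We change scale so that a line moves at unit speed, in the spirit of \cite{bbl}. Two choices of a truncation level $c$ will be treated together:
\begin{enumerate}
\item[(A)] Condition (\ref{T}) holds, and $c(x)=1+\kappa f(x)$.
\item[(B)] We have $\sigma^2<\infty$, and $c(x)=\infty$.
\end{enumerate}
For $x\ge1$, let
$$b(x)=f(x)+\int\big(\min\{\ell,c(x)\}-p\big)\,\nu(dp),\qquad \Phi(x)=\int_1^x\frac{dy}{b(y)}.$$
Because $\nu(\ell>1)<\infty$, we have $f\le b\le Cf$ and $0\le b(y)-b(x)\le C(f(y)-f(x))$ for $1\le x\le y$. By (\ref{freg}), the function $1/b$ has Lipschitz constant at most $C/f(x)$ on $[x,\infty)$. Define the martingale
$$M_t=\int_{t\wedge H_3}^t\int\frac{\min\{\ell,c(X_{s-})\}}{b(X_{s-})}\,\tilde N(ds,dp).$$
Its predictable variation grows at rate $Q(X_t)$ after time $H_3$, where
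$$Q(x)=b(x)^{-2}\int\min\{\ell,c(x)\}^2\,\nu(dp).$$
In both cases $Q(x)$ is bounded above and below by constant multiples of $K(f(x))$. Put $V(t)=\int_0^tQ(\Phi^{-1}(s))\,ds$. Then $V(\infty)=\int_1^\infty Q(x)b(x)^{-1}\,dx$ is finite if and only if (\ref{C}) holds.

\begin{Prop}\label{lin}
Assume (A) or (B), and let $\alpha_n=\Phi(\log n)$. The following hold for every initial state.
\begin{enumerate}
\item[(a)] The process $\Phi(X_t)-t-M_t$ converges almost surely to a finite limit.
\item[(b)] If (\ref{C}) holds, then $\Phi(X_t)-t$ converges almost surely to a finite limit $W$, and $H_n-\alpha_n\to-W$.
\item[(c)] If (\ref{C}) fails, then $\Phi(X_t)/t\to1$ almost surely, and $(H_n-\alpha_n)/\sqrt{V(\alpha_n)}$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{Prop}

\begin{proof}
By the strong Markov property at $H_3$, we may assume $F_0\ge3$.

(a) Call a point $(s,p)$ of $N$ \emph{large} if $\ell>c(X_{s-})$. Equation (\ref{sde}) can be written
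$$dX_s=b(X_s)\,ds+\int\min\{\ell,c(X_{s-})\}\,\tilde N(ds,dp)+\int(\ell-c(X_{s-}))^+N(ds,dp)+de_s.$$
We integrate $1/b(X_{s-})$ against both sides. Since $X$ is a step function, this yields
\begin{equation}\label{dec}
\Phi(X_t)-\Phi(X_0)-t=M_t+\int_0^t\frac{de_s}{b(X_{s-})}+U_t-R_t,
\end{equation}
where
$$U_t=\sum_{s\le t,\ \mathrm{large}}\Big(\Delta\Phi(X_s)-\frac{c(X_{s-})+\Delta e_s}{b(X_{s-})}\Big),\qquad
R_t=\sum_{s\le t,\ \mathrm{not\ large}}\Big(\frac{\Delta X_s}{b(X_{s-})}-\Delta\Phi(X_s)\Big).$$
By Lemma \ref{approx}, the integral against $e$ converges, and its supremum has second moment at most $C$. In case (B) there are no large points. In case (A) their expected number is at most $C$, by Lemma \ref{occ} and (\ref{T}). So $U$ converges.

Each term of $R$ lies between $0$ and $(\ell+\Delta e_s)(1/b(X_{s-})-1/b(X_s))$. The decrements of $1/b(X)$ add up to at most $1/b(1)$. Therefore
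\begin{equation}\label{Rbd}
R_\infty\le\frac{1+\sup_s|\Delta e_s|}{b(1)}+R',\qquad R'=\sum_{s:\,1<\ell\le c(X_{s-})}\ell\,\Big(\frac1{b(X_{s-})}-\frac1{b(X_s)}\Big).
\end{equation}
Given $p$ and $X_{s-}=x$, the expression in parentheses has mean at most
$$\frac1{b(x)}-\frac1{b(x+\ell)}+\frac{Ce^{-x/2}}{f(x)}.$$
Let $m_\ell$ be the least $m\ge1$ with $c(m+1)\ge\ell$; values of $\ell$ for which there is no such $m$ do not contribute. By Lemma \ref{occ} and telescoping,
\begin{align}
E[R']&\le C\int_{\{\ell>1\}}\sum_{m\ge m_\ell}\frac\ell{f(m)}\Big(\frac1{b(m)}-\frac1{b(m+\lceil\ell\rceil+1)}+\frac{e^{-m/2}}{f(m)}\Big)\nu(dp)\nonumber\\
&\le C\int_{\{\ell>1\}}\frac{\ell^2}{f(m_\ell)^2}\,\nu(dp)\le C.\label{ER}
\end{align}
The last step uses $\ell\le c(m_\ell+1)\le Cf(m_\ell)$ in case (A), and $\sigma^2<\infty$ in case (B). This proves (a).

(b) Lemma \ref{occ} and (\ref{C}) give $E[\langle M\rangle_\infty]\le C$, so $M$ converges. The statement about $H_n$ follows because $H_n\to\infty$ and $\Phi(X_{H_n-})\le\alpha_n\le\Phi(X_{H_n})$ for $n>F_0$.

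(c) Since $Q$ is bounded, $M_t/t\to0$ almost surely, and so $\Phi(X_t)/t\to1$ by (a). Next, $Q$ is asymptotically equivalent to a nonincreasing function $\bar Q$. In case (B) we have $Q=\sigma^2/b^2$. In case (A) we have $Q=(c/b)^2K(c)$, and $c/b$ has a positive limit: either $f$ is bounded and both $c$ and $b$ converge, or $f\to\infty$ and $b/f\to1$ by dominated convergence.

Let $\bar q=\bar Q\circ\Phi^{-1}$ and $0<\eps<1$. Almost surely, $\bar q((1+\eps)s)\le\bar Q(X_s)\le\bar q((1-\eps)s)$ for large $s$. Moreover,
\begin{equation}\label{mono}
\frac1{1+\eps}\int_0^t\bar q(s)\,ds\le\int_0^t\bar q((1+\eps)s)\,ds\le\int_0^t\bar q((1-\eps)s)\,ds\le\frac1{1-\eps}\int_0^t\bar q(s)\,ds.
\end{equation}
As $V(\infty)=\infty$, it follows that $\langle M\rangle_t/V(t)\to1$ almost surely.

In case (A) the jumps of $M$ are bounded. In case (B) the jumps larger than $\eps\sqrt{V(t)}$ account for at most a fraction $\sigma^{-2}\int\ell^2\ind_{\{\ell>\eps b(1)\sqrt{V(t)}\}}\nu(dp)\to0$ of $\langle M\rangle_t$. So the Lindeberg condition holds in both cases. By the martingale central limit theorem \cite[Section VIII.3]{js}, $M_t/\sqrt{V(t)}$ is asymptotically standard normal.

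Finally, let $t_n=\alpha_n+x\sqrt{V(\alpha_n)}$. Then $t_n\sim\alpha_n$ because $V(t)\le Ct$, and $V(t_n)\sim V(\alpha_n)$ because $\bar q$ is nonincreasing. The identity
$$\{H_n\le t_n\}=\big\{\Phi(X_{t_n})-t_n\ge-x\sqrt{V(\alpha_n)}\big\}$$
and part (a) complete the proof.
\end{proof}

\subsection{Separation of two lines}

Here $\varphi(\infty)$ may be finite or infinite. Let $F$ and $G$ be lines started at time $0$ with $F_0<G_0$. Write $X^F,X^G$ for their logarithms and $\zeta_F\ge\zeta_G$ for their lifetimes.

\begin{Lemma}\label{ratio}
Almost surely on $\{\zeta_F=\zeta_G\}$, we have $\inf_{t<\zeta_G}(X_t^G-X_t^F)>0$.
\end{Lemma}

\begin{proof}
The gap $D=G-F$ is nondecreasing. Let $w$ be either $w_1(d)=\ind_{\{d=1\}}$ on $\{d\ge1\}$, or $w_2(d)=1/(d-1)$ on $\{d\ge2\}$. Both functions are nonincreasing, and both satisfy
$$E[w(T_d)]=(1-p)w(d),\qquad w(d+1)-w(d)=-w(d)/d.$$
We claim that $Fw(D)$ is a local supermartingale.

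Let $(F,D)=(k,d)$ before an event with parameter $p$, and $(k',d')$ after it. If $T_k>k$, then $k'=T_k-1$, and $d'=T_{k+d}-T_k$ is an independent copy of $T_d$. If $T_k=k$, then $k'=k$ and $d'\ge d$. Hence
\begin{align*}
E[k'w(d')]&\le w(d)\Big((1-p)E[(T_k-1)\ind_{\{T_k>k\}}]+k(1-p)^k\Big)\\
&=w(d)\Big(k-(1-p)\big[1-(1-p)^{k-1}(1+(k-1)p)\big]\Big)\le kw(d).
\end{align*}
Pair events increase $F$ by one at rate $\Lambda(\{0\})k(k+1)/2$, leaving $D$ fixed. They increase $D$ by one at rate at least $\Lambda(\{0\})d(k+1)$, leaving $F$ fixed. Their contribution to the drift is at most $\Lambda(\{0\})w(d)(k(k+1)/2-k(k+1))\le0$. This proves the claim.

A nonnegative local supermartingale is almost surely bounded. On $\{\zeta_F=\zeta_G\}$ we have $F_t\to\infty$ as $t\uparrow\zeta_G$. The choice $w_1$ therefore shows that $D\ge2$ eventually. From that time on, the choice $w_2$ shows that $F/(D-1)$ is bounded.
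\end{proof}

\begin{Lemma}\label{deriv}
Assume (\ref{T}), and fix $a>1$. Almost surely on the event that $z^a$ stays in $[1,\infty)$, the quantity
$$\frac1{f(z_t^a)}\exp\bigg(\int_0^tf'(z_s^a)\,ds\bigg)$$
has a strictly positive limit as $t$ increases to the lifetime of $z^a$.
\end{Lemma}

\begin{proof}
Write $z=z^a$, and kill this process when it leaves $[1,\infty)$. Let $\chi=f'/f$. By (\ref{freg}), $\chi\le2$ and $|\chi'|\le3\chi$. Let $Z'$ be the square integrable L\'evy process obtained from $Z$ by removing the jumps larger than $1$. It\^o's formula gives
\begin{align*}
\log\frac{f(z_t)}{f(a)}-\int_0^tf'(z_s)\,ds&=\int_0^t\chi(z_{s-})\,dZ'_s+\sum_{s\le t,\,\ell\le1}\Big(\log\frac{f(z_s)}{f(z_{s-})}-\ell\chi(z_{s-})\Big)\\
&\qquad+\sum_{s\le t,\,\ell>1}\log\frac{f(z_s)}{f(z_{s-})}.
\end{align*}
By Lemma \ref{occ},
$$E\bigg[\int\chi(z_s)\,ds\bigg]\le C\int_1^\infty\frac{f'(x)}{f(x)^2}\,dx\le\frac C{f(1)}.$$
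Since $\chi^2\le2\chi$, the stochastic integral converges. The terms of the first sum are at most $C\ell^2\chi(z_{s-})$ in absolute value, so that sum converges as well. For the second sum, Lemma \ref{occ} and telescoping give
\begin{align*}
E\bigg[\sum_{s:\,\ell>1}\Big(1-\frac{f(z_{s-})}{f(z_s)}\Big)\bigg]&\le C\int_{\{\ell>1\}}\sum_{m\ge1}\Big(\frac1{f(m)}-\frac1{f(m+\lceil\ell\rceil+1)}\Big)\nu(dp)\\
&\le C\int_{\{\ell>1\}}\sum_{1\le m\le3\ell}\frac1{f(m)}\,\nu(dp).
\end{align*}
In the last sum, the indices with $\kappa f(m)\ge\ell$ contribute at most $3\kappa$. The other indices have an integrable contribution by (\ref{T}). Thus $\sum(1-f(z_{s-})/f(z_s))$ is almost surely finite, and hence so is the corresponding sum of logarithms.
\end{proof}

\begin{Prop}\label{sep}
Assume (\ref{T}). Then the event
$$\mathcal E=\big\{\zeta_F=\zeta_G\mbox{ and }\varphi(X^G_t)-\varphi(X^F_t)\to0\mbox{ as }t\uparrow\zeta_G\big\}$$
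has probability zero. In particular, if the coalescent comes down from infinity, then $\zeta_F>\zeta_G$ almost surely.
\end{Prop}

\begin{proof}
Fix $\eta>0$. Suppose first that $F_0\ge j\ge3$ and $X_0^G-X_0^F\ge3\eta$. Let $\Omega_0$ be the event that the error terms $e^F$ and $e^G$ of Lemma \ref{approx} are both bounded by $\eta$. Then $P(\Omega_0^c)\le C/(j\eta^2)$.

Let $I=(X_0^F+\eta,X_0^G-\eta)$, and work on $\Omega_0$. For $a\in I$, the continuous function
$$z_t^a-X_t^F+e_t^F=a-X_0^F+\int_0^t\big(f(z_s^a)-f(X_s^F)\big)\,ds$$
starts above $\eta$. As long as it exceeds $\eta$, we have $z^a>X^F$, so the function is nondecreasing. It therefore stays above $\eta$. The same argument applies to $G$, and we conclude that
$$X_t^F<z_t^a<X_t^G\qquad\mbox{for all }a\in I\mbox{ and }t<\zeta_G.$$
On $\Omega_0\cap\mathcal E$, every $z^a$ with $a\in I$ thus stays in $[1,\infty)$ and has lifetime $\zeta_G$.

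The function $z^a-Z$ solves an ordinary differential equation, and differentiation with respect to the initial value gives $\partial_az_t^a=\exp(\int_0^tf'(z_s^a)\,ds)$. Hence
$$\varphi(X_t^G)-\varphi(X_t^F)\ge\int_I\frac1{f(z_t^a)}\exp\bigg(\int_0^tf'(z_s^a)\,ds\bigg)da.$$
By Lemma \ref{deriv} and Fubini's theorem, almost surely on $\Omega_0\cap\mathcal E$ the integrand has a positive limit for almost every $a\in I$. By Fatou's lemma, the left-hand side then cannot tend to zero. So $P(\Omega_0\cap\mathcal E)=0$, and $P(\mathcal E)\le C/(j\eta^2)$.

For general initial states, apply this bound at the first time that $F\ge j$. On $\mathcal E$, this time is smaller than $\zeta_G$. The strong Markov property gives
$$P(\mathcal E)\le P\Big(\mathcal E\cap\Big\{\inf_{t<\zeta_G}(X_t^G-X_t^F)<3\eta\Big\}\Big)+\frac C{j\eta^2}.$$
Let $j\to\infty$ and then $\eta\to0$, and use Lemma \ref{ratio}. For the last assertion, note that if $\varphi(\infty)<\infty$, then (\ref{T}) holds and $\mathcal E=\{\zeta_F=\zeta_G\}$.
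\end{proof}

The type initially at level $i+1$ dies out when the line started from $i$ explodes. So the last assertion is the statement in Remark \ref{labbe}.

\subsection{Convergence in the Skorohod topology}\label{skor}

We now prove that (i) implies (ii), with the limit (\ref{limit}). We claim that almost surely the limits
$$h_k=\lim_{n\to\infty}(h_{k,n}-a_n)$$
exist, are finite, and are strictly increasing in $k$. Each of the lines defining the $h_{k,n}$ coincides with the line started from $1$ at some rational time. We may therefore apply the preceding results to these lines, and to pairs of them.

If $\varphi(\infty)<\infty$, then $a_n$ converges because $\beta_k\ge\gamma_k$. Also $h_{k,n}$ increases to the explosion time of the $k$th line. These times are distinct by Proposition \ref{sep}.

If $\varphi(\infty)=\infty$, use case (A) of subsection \ref{pass} with $\kappa=1$. Then $\beta_k=kb(\log k)$ for $k\ge3$, and $\alpha_n=\int_e^n(qb(\log q))^{-1}\,dq$. By the integral test, $a_n-\alpha_n$ converges. The limits $h_k$ thus exist by Proposition \ref{lin}(b). If two of them were equal, the corresponding lines would satisfy $\Phi(X_t^G)-\Phi(X_t^F)\to0$. Since $b\le Cf$, the same would hold with $\varphi$ in place of $\Phi$, which Proposition \ref{sep} rules out. This proves the claim.

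A time shift of the lookdown events shifts all $s_k$ and $h_k$ by the same amount. So the marked point process $(s_k,h_k-s_k)$ is stationary, and $(h_k)$ is a stationary point process of intensity $|\Lambda|$. In particular, it is locally finite and almost surely has no point at $0$. By (\ref{Anrep}),
$$A_n(a_n+t)-a_n=t-\max\{s_k:h_{k,n}-a_n\le t\}.$$
The maximum is a step function of $t$. Its jump times converge to the distinct points $h_k$, and for large $n$ its successive values on a bounded interval do not depend on $n$. Hence $(A_n(a_n+t)-a_n,\,t\ge0)$ converges almost surely to (\ref{limit}) in the $J_1$ topology. Since $A_n$ is stationary, (ii) follows.

\subsection{Necessity}

Clearly (ii) implies (iii). Suppose that (iii) holds and (\ref{C}) fails, so that $\varphi(\infty)=\infty$. We will show that (\ref{T}) holds. Proposition \ref{lin}(c) then applies with $V(\alpha_n)\to\infty$, and this contradicts (iii).

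Let $\mu_i$ be the median of $H_i$ under $P_1$, with $\mu_1=0$. The sequence $\mu_i$ is nondecreasing. The events $\{F_{\mu_i}\le i\}$ and $\{F_{\mu_i}\ge i\}$ both have $P_1$-probability at least $1/2$. By the Markov property and monotonicity in the initial state, for $n>i$,
$$P_i(H_n>y)\le2P_1(H_n>y+\mu_i),\qquad P_i(H_n\le y)\le2P_1(H_n\le y+\mu_i).$$
By a diagonal argument, there is a subsequence along which $H_n-d_n$ converges in distribution under every $P_i$, say to $\xi_i$. The family $(\xi_i+\mu_i)_{i\ge1}$ is tight, and $\xi_i$ is stochastically nonincreasing in $i$. Take the $\xi_i$ independent of $F$. Since $H_n\to\infty$, the Markov property shows that
\begin{equation}\label{harm}
t+\xi_{F_t}\mbox{ has the law of }\xi_i\mbox{ under }P_i.
\end{equation}
Writing $k-\mu_{F_k}=(k+\xi_{F_k})-(\xi_{F_k}+\mu_{F_k})$, we see that there is a constant $K_0$ such that, for all $i$ and $k$,
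\begin{equation}\label{window}
P(|\xi_i+\mu_i|\le K_0)\ge3/4,\qquad P_1(|k-\mu_{F_k}|\le K_0)\ge1/2.
\end{equation}
Let $L=2K_0+1$.

We first bound $\varphi(\log i)$ in terms of $\mu_i$. By (\ref{growth}) and Lemma \ref{approx}, there is a constant $C_1$ such that $P_i(F_L\le j)\ge1/2$ whenever $i\ge3$ and $\varphi(\log j)\ge\varphi(\log i)+C_1$. For such $i$ and $j$, (\ref{harm}) and (\ref{window}) give $P(\xi_i\ge L-\mu_j-K_0)\ge3/8$. On the other hand, $P(\xi_i>K_0-\mu_i)\le1/4$. Therefore $\mu_j\ge\mu_i+1$. The increments of $i\mapsto\varphi(\log i)$ are bounded, so iteration yields
\begin{equation}\label{phimu}
\varphi(\log i)\le C(1+\mu_i),\qquad i\ge3.
\end{equation}

Next let $u(t,i)=E[\max\{-L,\min\{t+\xi_i,L\}\}]$. This function is nonincreasing in $i$, and $u(t,F_t)$ is a martingale by (\ref{harm}). By (\ref{growth}) again, there is a constant $C_2$ such that $P_i(F_2>j)\le1/(8L)$ whenever $i\ge3$ and $\varphi(\log j)\ge\varphi(\log i)+C_2$. For such $i$ and $j$,
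$$u(k-1,i)=E_i[u(k+1,F_2)]\ge u(k+1,j)-1/4.$$
If also $|k-\mu_i|\le K_0$, then $u(k,i)-u(k-1,i)\ge3/4$ by (\ref{window}), and so $u(k+1,j)\le u(k,i)-1/2$. The expected squared increments of the martingale $u(k,F_k)$ add up to at most $L^2$. Consequently,
\begin{equation}\label{sum}
\sum_{k>K_0+\mu_2}P_1\big(|k-\mu_{F_k}|\le K_0,\ \varphi(X_{k+1})\ge\varphi(X_k)+C_2\big)\le4L^2.
\end{equation}
Here the restriction on $k$ ensures that $F_k\ge3$ on the event in question.

Let $v=\varphi^{-1}$. By (\ref{phimu}), there is a constant $C_3$ such that $\varphi(X_k)+C_2\le C_3k$ when $|k-\mu_{F_k}|\le K_0$. Since $v'=f\circ v$ is nondecreasing, the second requirement in (\ref{sum}) is then met as soon as $X_{k+1}-X_k\ge C_2f(v(C_3k))$. By Lemma \ref{approx} and Chebyshev's inequality, there is a constant $r$ such that a point of $N$ increases $X$ by at least $\ell-r$ with conditional probability at least $1/2$.

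Choose $\kappa\ge1$ with $\kappa f(x)\ge C_2f(x)+r+1$ for all $x\ge1$, and let $\eps_k=\nu(\ell>\kappa f(v(C_3k)))$. By (\ref{window}), the $k$th term in (\ref{sum}) is at least $(1-e^{-\eps_k})/4$. Thus $\sum\eps_k<\infty$. By monotonicity,
$$\int_1^\infty\frac{\nu(\ell>\kappa f(x))}{f(x)}\,dx=\int_0^\infty\nu(\ell>\kappa f(v(t)))\,dt<\infty.$$
This is (\ref{T}), and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{gauss}}

The hypotheses imply that (\ref{C}) fails, so $\varphi(\infty)=\infty$. We use case (B) of subsection \ref{pass}. Then $\bar\beta_k=kb(\log k)$ for $k\ge3$, and the integral test gives $\bar a_n=\alpha_n+O(1)$ and $\sigma_n^2=V(\alpha_n)+O(1)$. The first assertion now follows from Proposition \ref{lin}(c).

For the second assertion, let $g=b\circ\Phi^{-1}$. Let $\bar Z$ be the centered two-sided L\'evy process with $d\bar Z_s=\int\ell\,\tilde N(ds,dp)$, and put $\bar M_t=\int_0^tg(s)^{-1}\,d\bar Z_s$. Consider the line started from $1$ at time $0$. Almost surely, for large $s$, both $1/b(X_s)$ and $1/g(s)$ lie between $1/g((1+\eps)s)$ and $1/g((1-\eps)s)$. Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, inequality (\ref{mono}) with $\bar q=\sigma^2/g^2$ gives
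$$\limsup_{t\to\infty}\frac{\langle M-\bar M\rangle_t}{V(t)}\le\frac1{1-\eps}-\frac1{1+\eps}.$$
As $\eps$ is arbitrary, Lenglart's inequality and Proposition \ref{lin}(a) show that
\begin{equation}\label{linear}
\frac{\Phi(X_t)-t-\bar M_t}{\sqrt{V(t)}}\to0\quad\mbox{in probability}.
\end{equation}

Fix real numbers $t_1,\dots,t_d$ and $x_1,\dots,x_d$. Let $r_j=\bar a_n+x_j\sigma_n$ and $u_j=\bar a_nt_j-r_j$, so that $r_j/\bar a_n\to1$ and $u_j/\bar a_n\to t_j-1$. Up to a null set, the event $\{A_n(\bar a_nt_j)\le r_j\}$ says that the line started from $1$ at time $u_j$ has reached $[n,\infty)$ by time $u_j+r_j$. By (\ref{linear}) and stationarity, this is the event that
$$-\frac1{\sigma_n}\int_{u_j}^{u_j+r_j}\frac{d\bar Z_s}{g(s-u_j)}+\eps_{n,j}\le x_j,$$
where $\eps_{n,j}\to0$ in probability. The integrands are deterministic and bounded, and $\sigma_n\to\infty$. So the Lindeberg condition holds, and it remains to compute the limiting covariances.

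The function $b$ differs from $f$ by a constant, so it is regularly varying with index $\rho$. Thus $\Phi$ has index $1-\rho$, and $g$ has index $\theta<1/2$. Karamata's theorem \cite[Section 1.5]{bgt} gives
$$\sigma_n^2\sim\frac{\sigma^2\bar a_n}{(1-2\theta)g(\bar a_n)^2}.$$
It also shows that the functions $y\mapsto g(\bar a_n)/g(\bar a_ny)$, which converge pointwise to $y^{-\theta}$, have $L^2(0,2)$ norms converging to the norm of this limit. They therefore converge in $L^2(0,2)$. Translation is continuous in $L^2$, so the covariance of the $i$th and $j$th normalized integrals tends to
$$(1-2\theta)\int(y-t_i+1)^{-\theta}(y-t_j+1)^{-\theta}\,dy,$$
where the integral is over $(t_i-1,t_i)\cap(t_j-1,t_j)$. This is the covariance of the stated limit. \qed

\section{Proof of Theorem \ref{var}}

By the integral test, (\ref{vcrit}) is equivalent to
\begin{equation}\label{V}
\int_1^\infty\frac{dx}{f(x)}\int\big(\varphi(x+\ell)-\varphi(x)\big)^2\,\nu(dp)<\infty.
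\end{equation}
The inner integral is nonincreasing in $x$, and it is finite either for all $x$ or for none. If $\varphi(\infty)<\infty$, then (\ref{V}) holds and $H_n$ increases to $\zeta\in L^2$, so the variances converge. From now on let $\varphi(\infty)=\infty$.

A line started from $1$ lies below the line started from $3$ at time $0$. After time $H_3$, it lies above the line started from $3$ at time $H_3$. Since $H_3$ has moments of all orders, these comparisons allow us to transfer moment bounds between $P_1$ and $P_3$.

Suppose (\ref{V}) holds. With $v=\varphi^{-1}$, we have $\varphi(v(t)+\ell)-t\ge\min\{1,\ell/f(v(t+1))\}$. Hence $\int_0^\infty K(f(v(t)))\,dt<\infty$, which is (\ref{C}). We use case (A) with $\kappa=1$, and we show that each term on the right-hand side of (\ref{dec}) has its supremum in $L^2$. This was already proved for $M$ and for the integral against $e$.

For the other two terms, let $S=\sum y_j$ be a sum of nonnegative contributions from successive points of $N$ with $\ell>1$, and suppose $E_i[S]\le C$ for all $i\ge3$. Expanding the square and applying the Markov property gives
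\begin{equation}\label{second}
E_i[S^2]\le E_i\Big[\sum y_j^2\Big]+2C^2.
\end{equation}
The terms of $R'$ in (\ref{Rbd}) are bounded. So (\ref{ER}) and (\ref{second}) give $R'\in L^2$, and hence $R_\infty\in L^2$. A term of $U$ with $X_{s-}=x$ has absolute value at most $\varphi(x+\ell)-\varphi(x)+C(1+|\Delta e_s|)$. By Lemma \ref{occ}, (\ref{T}), and (\ref{V}), both the number of these terms and the sum of their squares have mean at most $C$. So (\ref{second}) applies to the sum of their absolute values.

We conclude that $\sup_{n>3}|H_n-\alpha_n|\le\sup_t|\Phi(X_t)-t|$ is in $L^2$ under $P_3$. The supremum over $n$ is then also in $L^2$ under $P_1$. The variances converge by Proposition \ref{lin}(b) and dominated convergence.

Conversely, suppose $\liminf\mathrm{Var}(A_n(0))<\infty$. Then statement (iii) of Theorem \ref{main} holds, so (\ref{C}) holds, and we again use case (A) with $\kappa=1$. Under $P_1$, the sequence $H_n-\alpha_n$ converges almost surely. Along a subsequence with bounded variances its means are bounded, so its limit is in $L^2$ by Fatou's lemma. Let $D_t=\Phi(X_t)-\Phi(X_0)-t$. The comparison of lines above shows that $D_\infty^+\in L^2$ under $P_3$.

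There is a constant $K_0$ such that
$$P_3\Big(\sup_t|D_t|\le K_0\Big)\ge\frac12,\qquad P_i\Big(\inf_tD_t\ge-K_0\Big)\ge\frac12\quad\mbox{for all }i\ge3.$$
The first bound holds because $D$ converges. The second follows from (\ref{dec}). Indeed, the terms of $U$ are at least $-C(1+|\Delta e_s|)$, and the suprema of the other three processes there have means at most $C$.

Let $\Delta(t,\ell)=\Phi(\Phi^{-1}(t)+\ell)-t$, which is nonincreasing in $t$. Let $K_1=K_0+\Phi(\log3)$, and let $\tau$ be the first time that $|D|>K_0$. Before $\tau$ we have $\Phi(X_t)\le t+K_1$. By Lemma \ref{approx}, there is a constant $r$ such that a point $(t,p)$ of $N$ with $t\le\tau$ increases $D$ by at least $\Delta(t+K_1,\ell)-r$ with conditional probability at least $1/2$. An increase of more than $y>2K_0$ forces $\tau=t$, so it can happen at most once. After such an increase, $D_\infty>y-2K_0$ with conditional probability at least $1/2$. The compensation formula therefore gives
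$$P_3(D_\infty>y-2K_0)\ge\frac18\int_0^\infty\nu\big(\Delta(t+K_1,\ell)>y+r\big)\,dt,\qquad y>2K_0.$$
Multiplying by $y$ and integrating, we find that for some constant $C_4$,
$$\int_{K_1}^\infty\int\Delta(t,\ell)^2\,\ind_{\{\Delta(t,\ell)>C_4\}}\,\nu(dp)\,dt<\infty.$$
The same integral over $\{\Delta(t,\ell)\le C_4\}$ is finite by (\ref{C}), because $\Delta(t,\ell)\le\ell/f(\Phi^{-1}(t))$. Substituting $t=\Phi(x)$ and using $f\le b\le Cf$, we obtain (\ref{V}). Hence the variances tend to infinity whenever (\ref{V}) fails. \qed

\end{document}
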